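# The sharp reconstruction theorem for associative subalgebras of JB-algebras and C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamhalter and Turilova proved that, for JBW-algebras without type I₂ summand, order isomorphisms between the posets of associative subalgebras are implemented by Jordan isomorphisms. We determine exactly which unital JB-algebras have this property: those whose spin ideal is zero. No predual, projections or continuity are assumed. For a unital C\*-algebra the condition is the absence of a nonzero 2-homogeneous ideal. In particular, every unital simple C\*-algebra is determined, up to isomorphism or anti-isomorphism, by its poset of commutative subalgebras. The main tool is a local Gleason theorem valid in every unital JB-algebra.

## 1. Introduction

For a unital JB-algebra $A$, let $\mathcal C(A)$ be the set of closed associative subalgebras containing $1$, ordered by inclusion. For a unital C\*-algebra $\mathfrak A$, we identify $\mathcal C(\mathfrak A_{sa})$ with the poset $\mathcal C(\mathfrak A)$ of commutative unital C\*-subalgebras. A map $\psi:A\to B$ *implements* $\varphi:\mathcal C(A)\to\mathcal C(B)$ if $\varphi(C)=\psi(C)$ for all $C$.

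A *piecewise isomorphism* (or quasi-Jordan isomorphism) is a bijection $\psi:A\to B$ such that $\psi$ and $\psi^{-1}$ restrict to unital Jordan homomorphisms on all members of $\mathcal C(A)$ and $\mathcal C(B)$, respectively. It is not assumed linear or continuous. Every piecewise isomorphism implements an order isomorphism. A *quasi-state* is a function $\mu:A\to\mathbb R$ whose restriction to each $C\in\mathcal C(A)$ is a state.

### Previous results

- Döring and Harding [DH] proved implementation by Jordan isomorphisms for von Neumann algebras without type I₂ summand, using abelian von Neumann subalgebras.
- Hamhalter [H1] proved that for arbitrary unital C\*-algebras every order isomorphism is implemented by a *piecewise* isomorphism. See also [LL].
- Hamhalter and Turilova [HT, Theorem 2.1] proved implementation by a unique Jordan isomorphism when $A$ and $B$ are JBW-algebras, $A$ has no type I₂ summand, and $A\not\cong\mathbb R^2$.
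- Hamhalter [H2] proved the corresponding theorem for AW\*-algebras without type I₂ summand.

In these works linearity comes from Gleason- or Dye-type theorems about projections. For general C\*-algebras without $M_2$ quotient, related results use more information. Bunce and Wright [BW] obtain linearity of quasi-linear functionals from uniform weak continuity on the unit ball. Ding and Ng [DN] reconstruct the Jordan structure from the closed projections in the bidual. To my knowledge, linearity of piecewise isomorphisms has remained open for general C\*-algebras, even simple ones.

One cannot proceed by proving that all quasi-states are linear. The recent counterexample to Kaplansky's quasitrace conjecture [O] is a C\*-algebra with a nonlinear quasi-state and no finite-dimensional representations. We do not use that result.

### New results

A *spin factor* is a JB-algebra $\mathbb R1\oplus V$, where $V$ is a real Hilbert space of dimension at least $2$ and $v\circ w=\langle v,w\rangle1$ for $v,w\in V$. Spin factors are simple.

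For a pure state $\rho$ of $A$, let $P_\rho$ be the largest ideal contained in $\ker\rho$. It is closed. Put $A_\rho=A/P_\rho$, and define the *spin ideal*
$$K(A)=\bigcap\{P_\rho:\ \rho\text{ pure},\ A_\rho\text{ is not a spin factor}\},$$
an empty intersection being $A$.

**Theorem A.** *For a unital JB-algebra $A$, the following are equivalent.*

1. *$K(A)=0$.*
2. *Every piecewise isomorphism of $A$ onto a unital JB-algebra is a Jordan isomorphism.*
3. *For every unital JB-algebra $B$, every order isomorphism $\mathcal C(A)\to\mathcal C(B)$ is implemented by a Jordan isomorphism.*
4. *Every order automorphism of $\mathcal C(A)$ is implemented by a Jordan automorphism.*

*When these hold, the Jordan isomorphism in (3) is unique unless $A\cong\mathbb R^2$.*

This contains the implementation theorems of [HT] and [H2]. It also covers algebras with no nontrivial projections, such as $C_r^*(F_2)$ and the Jiang–Su algebra, and algebras with many two-dimensional representations, such as $C^*(F_2)$. Section 7 gives the C\*-algebraic and non-unital versions.

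The main step is the following theorem.

**Theorem B (local Gleason theorem).** *Let $A$ be a unital JB-algebra and $a\in A$. Suppose that exactly one state $\rho$ satisfies $\rho(a)=\max\operatorname{sp}a$. Let $\mu$ be a quasi-state with $\mu(a)=\max\operatorname{sp}a$. Then $\mu=\rho$ on every $C\in\mathcal C(A)$ for which the measure representing $\rho|_C$ has at least three points in its support.*

Its proof draws on two known ideas. One is excision of pure states [AAP]. The other is the comparison of two projections through a third isoclinic to both, as in proofs of Gleason's theorem for von Neumann algebras (see [Chr], [H2]). The new ingredient is Lemma 4.1, which makes such a comparison possible without projections.

## 2. Preliminaries

We use the basic theory of JB-algebras from [HS] and [AS]: functional calculus, quotients, extension of states and Peirce decomposition. Every $C\in\mathcal C(A)$ is isomorphic to some $C(X;\mathbb R)$. The pure states determine the norm. The operator $U_by=2b\circ(b\circ y)-b^2\circ y$ is positive, and is a linear order automorphism if $b$ is invertible. We write $JB(S)$ for the closed subalgebra generated by $S$.

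We also use the following published results.

**(F1)** (Shirshov–Cohn; [HS, 7.2.5], [Co].) A JB-algebra $JB(1,a,x)$ can be represented isometrically and unitally as a Jordan algebra of self-adjoint operators on a Hilbert space. For each associative word $w$ in $a,x$, the operator $w+w^*$ is a Jordan polynomial in $1,a,x$.

**(F2)** (Gleason [G].) A nonnegative function on the unit sphere of $\mathbb R^3$ with the same sum over all orthonormal bases is the restriction of a quadratic form.

**(F3)** (Mazur; see [Ph].) A continuous convex function on a separable Banach space is Gâteaux differentiable on a dense set.

**(F4)** (Choquet [Cho].) An extreme point of a compact convex set in a locally convex space has a neighbourhood base of open slices.

**(F5)** ([H1], [HT, Theorem 1.1].) If $C,D$ are associative unital JB-algebras, every order isomorphism $\mathcal C(C)\to\mathcal C(D)$ is implemented by an isomorphism. It is unique if $\dim C\ne2$.

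For $\mathbf b=(b_1,\dots,b_n)\in A^n$ put $U_{\mathbf b}=U_{b_1}\cdots U_{b_n}$.

**Lemma 2.1.** *Let $\rho$ be a pure state of $A$.*

(a) *If $c\notin P_\rho$, then for all large $n$ the set $\{\mathbf b\in A^n:\rho(U_{\mathbf b}c)\neq0\}$ is open and dense.*

(b) *If all $b_i$ are invertible, then $\rho_{\mathbf b}=\rho(U_{\mathbf b}\,\cdot\,)/\rho(U_{\mathbf b}1)$ is a pure state.*

(c) *$A_\rho\not\cong\mathbb R^2$.*

*Proof.* (a) The elements $y$ with $\rho(U_{\mathbf b}y)=0$ for all tuples $\mathbf b$ form a subspace of $\ker\rho$ invariant under every $U_b$. It is an ideal, because $2b\circ y=U_{1+b}y-U_by-y$. So it does not contain $c$. Since tuples can be padded with $1$'s, the continuous polynomial $\mathbf b\mapsto\rho(U_{\mathbf b}c)$ on $A^n$ is nonzero for all large $n$. A nonzero polynomial cannot vanish on a nonempty open set.

(b) An order automorphism permutes the extreme rays of the dual cone.

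(c) The state $\rho$ induces a pure state of $A_\rho$ whose kernel contains no nonzero ideal. The algebra $\mathbb R^2$ has no such pure state. ∎

Call a unital JB-algebra *large* if it is not $\mathbb R$, $\mathbb R^2$ or a spin factor. Thus each $A_\rho$ is $\mathbb R$, a spin factor, or large. The next lemma is the JB-version of [HT, Proposition 2.5].

**Lemma 2.2.** *Let $Q$ be large.*

(a) *If $q\ne0,1$ is a projection, then $U_qQ\neq\mathbb Rq$ or $U_{1-q}Q\ne\mathbb R(1-q)$.*

(b) *Every member of $\mathcal C(Q)$ lies in a member of dimension at least $3$.*

*Proof.* (a) Otherwise the Peirce decomposition is $Q=\mathbb Rq\oplus\mathbb R(1-q)\oplus W$, where $W=\{w:q\circ w=w/2\}$. For $w\in W$, represent $JB(1,q,w)$ by operators. Then $w=c+c^*$ with $c=qw(1-q)$. Moreover $cc^*=U_qw^2\in\mathbb Rq$ and $c^*c=U_{1-q}w^2\in\mathbb R(1-q)$. These two positive operators have the same norm, so $w^2\in\mathbb R1$.

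Since $(2q-1)\circ w=0$, every $v$ in the closed subspace $V=\mathbb R(2q-1)\oplus W$ satisfies $v^2=\|v\|^21$. By polarization, $Q=\mathbb R1\oplus V$ is $\mathbb R^2$ or a spin factor, a contradiction.

(b) The algebra $\mathbb R1$ is not maximal, so it suffices to enlarge $\operatorname{span}\{q,1-q\}$. By (a) we may assume that there is $y\in U_qQ\setminus\mathbb Rq$. By (F1), $JB(1,q,y)$ is associative, and its dimension is at least $3$. ∎

## 3. From order isomorphisms to piecewise isomorphisms

This step follows [H1] and [HT]. We include the proof to cover all JB-algebras.

**Lemma 3.1.** *Every order isomorphism $\varphi:\mathcal C(A)\to\mathcal C(B)$ is implemented by a piecewise isomorphism. It is unique unless $A$ is $\mathbb R^2$ or a spin factor.*

*Proof.* By (F5), for each $D\in\mathcal C(A)$ there is an isomorphism $\psi_D:D\to\varphi(D)$ implementing $\varphi$ on $\mathcal C(D)$. We claim that $\psi_D=\psi_E$ on $D\cap E$ whenever $\dim D,\dim E\geq3$. This follows from uniqueness in (F5), unless $D\cap E=\operatorname{span}\{p,1-p\}$ for a projection $p\neq0,1$. In that case we first show:
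$$\dim (p\circ D)\ge2\ \text{ and }\ \dim((1-p)\circ E)\geq2\quad\Longrightarrow\quad\psi_D(p)=\psi_E(p).\tag{3.1}$$
Since $U_pA\circ U_{1-p}A=0$, the space $F=p\circ D+(1-p)\circ E$ belongs to $\mathcal C(A)$. Both $D\cap F$ and $E\cap F$ contain $p$ and have dimension at least $3$. Hence $\psi_D(p)=\psi_F(p)=\psi_E(p)$.

Now suppose $q=\psi_D(p)\ne\psi_E(p)$. Then $\psi_E(p)=1-q$. Replacing $p$ by $1-p$ if necessary, assume $\dim(p\circ D)\geq2$. By (3.1), $\dim((1-p)\circ E)=1$, so $\dim(p\circ E)\geq2$. Thus $q\circ\varphi(D)$ and $(1-q)\circ\varphi(E)$ both have dimension at least $2$. Applying (3.1) to $\varphi^{-1}$ gives $p=\psi_D^{-1}(q)=\psi_E^{-1}(q)=1-p$, which is absurd. This proves the claim.

A maximal member of $\mathcal C(A)$ of dimension at most $2$ meets every other maximal member in $\mathbb R1$. So the maps $\psi_D$, for $D$ maximal, glue to a map $\psi:A\to B$. Their inverses glue in the same way. Hence $\psi$ is a piecewise isomorphism implementing $\varphi$. Uniqueness is trivial for $A=\mathbb R$, and follows from (F5) and Lemma 2.2(b) for large $A$. ∎

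## 4. Proof of Theorem B

### 4.1. Setup

After an increasing affine change of $a$, assume $0\le a\le1$ and $\max\operatorname{sp}a=1$.

The elements $x\in C$ whose spectral measure with respect to $\rho$ has at least three support points are dense in $C$. Both $\mu$ and $\rho$ are states on $C$. It therefore suffices to fix such an $x$ and prove that $\mu=\rho$ on
$$E=JB(1,x)\cong C(\operatorname{sp}x;\mathbb R).$$
Since states extend from unital subalgebras, the hypotheses persist when $A$ is replaced by $JB(1,a,x)$. By (F1) we may thus assume $A=JB(1,a,x)\subset B(H)$. Let $R$ be the norm-closed *real* associative algebra generated by $1,a,x$. By (F1), its self-adjoint part is $A$.

For $0<s<1$, let $e_s\in B(H)$ be the spectral projection of $a$ for $(s,1]$. It need not belong to $R$. We have
$$\lim_{s\uparrow1}\|e_s(y-\rho(y))e_s\|=0\qquad(y\in A).\tag{4.1}$$
Otherwise there would be $s_n\uparrow1$ and unit vectors $\xi_n\in e_{s_n}H$ with $\langle y\xi_n,\xi_n\rangle$ bounded away from $\rho(y)$. A weak\* cluster point of these vector states would be a state different from $\rho$ with value $1$ at $a$.

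Let $\nu$ and $\lambda$ be the probability measures on $\operatorname{sp}x$ representing $\rho|_E$ and $\mu|_E$. For $f,g\in E$ put $\langle f,g\rangle=\rho(fg)$ and $\|f\|_2=\langle f,f\rangle^{1/2}$. The words *unit*, *orthonormal* and *independent* will refer to the images of elements of $E$ in $L^2(\nu;\mathbb R)$. The image of $E$ has dimension at least $3$.

An *approximant* of $f\in E$ is a sequence $v=(v_n)$ in $R$ converging to $f$ in operator norm. Let $v,w$ be approximants of $f,g$. We call the pair $(v,w)$ *exact* if for every sufficiently large $n$ there is $s<1$, depending on $n$, such that
$$e_s\,v_n^*w_n\,e_s=\langle f,g\rangle\, e_s .$$
The equation then holds for all larger $s<1$. Exactness is symmetric, and is preserved by real linear combinations in each variable.

A finite family of approximants is an *exact family* if all pairs of its members, including the pairs $(v,v)$, are exact. A single approximant $v$ is *exact* if $(v,v)$ is. The constant sequence $\mathbf 1$ is an exact approximant of $1$.

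### 4.2. Making approximate relations exact

**Lemma 4.1.** *Let $k\geq0$, let $f_0,\dots,f_k\in E$ be independent, and let $v^1,\dots,v^k$ be approximants of $f_1,\dots,f_k$. Then $f_0$ has an exact approximant $w$ such that every pair $(v^i,w)$ is exact. If $k=0$, one can take $w_n\in\overline{f_0R}$ for all $n$.*

No exactness is assumed among the $v^i$.

*Proof.* Choose $g_0,\dots,g_k\in\operatorname{span}\{f_0,\dots,f_k\}$ with $\langle f_i,g_j\rangle=\delta_{ij}$, and put $M=\sum_j\|g_j\|$. For a given $n$, write $c_0=f_0$ and $c_i=v^i_n$ for $i\geq1$. For $u\in R$ define
$$D_0(u)=\tfrac12\big(u^*u-\langle f_0,f_0\rangle\big),\qquad D_i(u)=c_i^*u-\langle f_i,f_0\rangle\quad(1\le i\le k).$$
By (4.1) and the convergence $v_n^i\to f_i$, there are positive numbers $\eta=\eta_n\to0$ and numbers $t_0=t_0(n)<1$ such that, for $0\le i\le k$,
$$\|e_{t_0}D_i(f_0)e_{t_0}\|\le\eta,\qquad\sum_j\|e_{t_0}(\delta_{ij}-c_i^*g_j)e_{t_0}\|\le\eta.\tag{4.2}$$
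Fix $n$ with $(1+3M^2)\eta\le\frac12$. For the finitely many other $n$, put $w_n=f_0$.

Choose $t_0<t_1<t_2<\cdots$ with limit $t<1$. Starting from $u_0=f_0$, we construct $u_r\in R$ with
$$\|e_{t_r}D_i(u_r)e_{t_r}\|\le2^{-r}\eta\quad(0\le i\le k),\qquad\|u_{r+1}-u_r\|\le2^{-r}M\eta.\tag{4.3}$$
Suppose $u=u_r$ has been constructed, so that $\|u-f_0\|\le2M\eta$. Write $\varepsilon=2^{-r}\eta$ and $e=e_{t_{r+1}}$. Choose a continuous function $d$ of $a$ with $0\le d\le1$, $de=e$ and $de_{t_r}=d$. Put
$$y_j=dD_j(u)d,\qquad\Delta=\sum_jg_jy_j,\qquad u_{r+1}=u-\Delta.$$
These elements lie in $R$. They satisfy $\|y_j\|\le\varepsilon$, $\|\Delta\|\le M\varepsilon$, $y_j=e_{t_0}y_j$ and $ey_je=eD_j(u)e$. By (4.2), for $0\le i\le k$,
$$\|e(D_i(u)-c_i^*\Delta)e\|=\Big\|\sum_je(\delta_{ij}-c_i^*g_j)e_{t_0}y_je\Big\|\le\eta\varepsilon.\tag{4.4}$$

For $i\geq1$ we have $D_i(u_{r+1})=D_i(u)-c_i^*\Delta$, so (4.4) gives the required bound $\varepsilon/2$. For $i=0$, writing $\operatorname{Re}y=(y+y^*)/2$, we have
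$$D_0(u_{r+1})=\operatorname{Re}\big(D_0(u)-c_0^*\Delta\big)-\operatorname{Re}\big((u-f_0)^*\Delta\big)+\tfrac12\Delta^*\Delta.$$
Hence
$$\|eD_0(u_{r+1})e\|\le\eta\varepsilon+2M^2\eta\varepsilon+\tfrac12M^2\varepsilon^2\le\varepsilon/2 .$$
This completes the induction.

Let $w_n=\lim_ru_r$. By (4.3), $\|w_n-f_0\|\le2M\eta_n$ and $e_tD_i(w_n)e_t=0$ for all $i$. So $w=(w_n)$ is the required approximant. If $k=0$, then $g_0$ is a multiple of $f_0$, so every $u_r$ lies in $f_0R$. ∎

### 4.3. The mass of an approximant

For $0<t<1$ put $h_t=(a-t)_+/(1-t)$. Suppose $u\in R$ and $e_su^*ue_s=e_s$ for some $s<1$. Then $h\mapsto uh(a)u^*$ is an algebra homomorphism on the real continuous functions on $[0,1]$ that vanish on $[0,s]$, and it takes values in $A$. So the elements $uh_tu^*$, for $s\le t<1$, are commuting positive contractions in $A$ that decrease as $t$ increases. Therefore
$$m(u)=\lim_{t\uparrow1}\mu(uh_tu^*)\in[0,1]$$
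exists.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For an exact approximant $v$ of a unit vector, put $m(v)=\lim_{n\to\mathcal U}m(v_n)$. Since $\mu(a)=1$, the restriction of $\mu$ to $JB(1,a)$ is evaluation at $1$. Thus $m(\mathbf 1)=1$.

**Lemma 4.2.** *Let $\{v,w\}$ be an exact family of approximants of independent unit vectors $f,g$. Then $|m(v)-m(w)|\le2\|f-g\|_2$. If $m(v)=1$, then $m(w)=\langle f,g\rangle^2$.*

*Proof.* Put $z^1=v$ and $z^2=(w-\langle f,g\rangle v)/\|g-\langle f,g\rangle f\|_2$. By Lemma 4.1, these extend to an exact family $\{z^1,z^2,z^3\}$ of approximants of an orthonormal triple. For a unit vector $\alpha\in\mathbb R^3$ put $z^\alpha=\sum_i\alpha_iz^i$.

For each large $n$ there is $s<1$ such that $e_s(z_n^\alpha)^*z_n^\beta e_s=(\alpha\cdot\beta)e_s$ for all $\alpha,\beta$. Let $s\le t<1$, and let $\alpha$ run through an orthonormal basis of $\mathbb R^3$. The three positive contractions $z^\alpha_nh_t(z_n^\alpha)^*$ then have pairwise zero products. Their sum is $\sum_iz_n^ih_t(z_n^i)^*$, which is at most $1$ and does not depend on the basis.

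The quasi-state $\mu$ is additive on commuting elements. Taking the limits in $t$ and $n$, we find that $\alpha\mapsto m(z^\alpha)$ has the same sum over all orthonormal bases, and that this sum is at most $1$. By (F2),
$$m(z^\alpha)=G\alpha\cdot\alpha$$
for a positive semidefinite matrix $G$ with $\operatorname{tr}G\le1$.

Now $v=z^\alpha$ and $w=z^\beta$, where $\alpha=(1,0,0)$, $\beta_1=\langle f,g\rangle$ and $|\alpha-\beta|=\|f-g\|_2$. The first assertion follows from $\|G\|\le1$. If $m(v)=G_{11}=1$, then $G=\operatorname{diag}(1,0,0)$, which gives the second. ∎

**Lemma 4.3.** *Let $f$ be a unit vector with $1,f$ independent. Then $m(v)=\rho(f)^2$ for every exact approximant $v$ of $f$.*

*Proof.* Let $g\in E$ be a unit vector with $1,f,g$ independent. By Lemma 4.1, $g$ has an approximant $w$ such that both $\{\mathbf 1,w\}$ and $\{v,w\}$ are exact families. Lemma 4.2 gives $m(w)=\rho(g)^2$, and then
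$$|m(v)-\rho(g)^2|\le2\|f-g\|_2 .$$
Since the dimension is at least $3$, we can choose $g$ with $\|f-g\|_2$ arbitrarily small. ∎

### 4.4. End of the proof

Let $O\subset\operatorname{sp}x$ be open. We claim that
$$\rho(f)^2\le\lambda(O)\,\rho(f^2)\tag{4.5}$$
for every $f\in E$ whose closed support lies in $O$.

First suppose that $1,f$ are independent, and normalize so that $\|f\|_2=1$. Choose $g\in E$ with $0\le g\le\chi_O$ and $gf=f$. By Lemma 4.1 with $k=0$, there is an exact approximant $v$ of $f$ with $gv_n=v_n$ for all $n$. For large $n$ and $t$ near $1$, the positive contraction $b=v_nh_tv_n^*$ satisfies $gb=b=bg$. Thus $b$ commutes with $g$ and $b\le g$, so $\mu(b)\le\mu(g)\le\lambda(O)$. By Lemma 4.3, $\rho(f)^2=m(v)\le\lambda(O)$.

If $f=0$ $\nu$-almost everywhere, (4.5) is trivial. If $f$ is $\nu$-almost everywhere a nonzero constant, apply the first case to $f(1+\varepsilon x)$ and let $\varepsilon\to0$. This proves (4.5).

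Letting $f$ increase to $\chi_O$ gives $\nu(O)^2\le\lambda(O)\nu(O)$, so $\nu(O)\le\lambda(O)$. By outer regularity, $\nu\le\lambda$. Both are probability measures, so $\nu=\lambda$. Theorem B is proved. ∎

## 5. Linearity

We first arrange the three-point hypothesis of Theorem B.

**Lemma 5.1.** *Let $\pi:A\to Q$ be a surjective homomorphism onto a large JB-algebra, and let $x\in A$ and $\varepsilon>0$. There are $x'\in JB(1,x)$ with $\|x-x'\|\le\varepsilon$, and $C\in\mathcal C(A)$ with $x'\in C$, such that $C$ contains three positive elements outside $\ker\pi$ with pairwise zero products.*

*Proof.* It suffices to arrange $\dim\pi(C)\geq3$. Indeed, $\pi|_C$ is then restriction to a closed subset of the spectrum of $C$ with at least three points, and Urysohn's lemma supplies the three elements.

If $\pi(x)$ has at least three spectral values, take $x'=x$ and $C=JB(1,x)$. Otherwise choose a spectral value $\tau$ of $\pi(x)$, with spectral projection $q$, and an element $b\in A$, as follows.

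- If $\pi(x)=\tau1$, then $q=1$. By Lemma 2.2(b), choose $b$ such that $\pi(b)$ has at least three spectral values.
- If $\pi(x)$ has two spectral values, use Lemma 2.2(a) to choose $\tau$ and $b$ with $U_q\pi(b)\notin\mathbb Rq$.

Choose a continuous $f:\mathbb R\to\mathbb R$ with $|f(t)-t|\le\varepsilon$ everywhere, $f(t)=t$ on $\operatorname{sp}\pi(x)$, and $f=\tau$ on a neighbourhood of $\tau$. Choose a continuous $g$ supported in that neighbourhood with $g(\tau)=1$. Put $x'=f(x)$ and $y=U_{g(x)}b$.

In an operator representation of $JB(1,x,b)$ we have $x'y=\tau y=yx'$. So $C=JB(1,x',y)$ is associative. The algebra $\pi(C)$ contains $1$, $\pi(x')=\pi(x)$ and $\pi(y)=U_q\pi(b)$. In both cases its dimension is at least $3$. ∎

**Proposition 5.2.** *Let $\psi:A\to B$ be a piecewise isomorphism of arbitrary unital JB-algebras, and suppose $\psi(x_1)+\psi(x_2)+\psi(x_3)=0$. Then $z=x_1+x_2+x_3$ lies in $P_\rho$ for every pure state $\rho$ such that $A_\rho$ is large.*

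*Proof.* Suppose $z\notin P_\rho$. By Lemma 2.1, there are a tuple $\mathbf b$ of invertible elements and $\varepsilon>0$ with $|\rho_{\mathbf b}(z)|>6\varepsilon$. Apply Lemma 5.1 to the quotient map $A\to A_\rho$, this $\varepsilon$, and each $x_i$. We obtain elements $x_i'$, algebras $C_i$, and positive elements $c_{i1},c_{i2},c_{i3}\in C_i\setminus P_\rho$.

Consider the relatively weak\* open set of states
$$\Omega=\{\sigma:\ |\sigma(z)|>6\varepsilon,\ \ \sigma(c_{ij})>0\text{ for all }i,j\}.$$
Pad $\mathbf b$ with sufficiently many $1$'s and perturb it slightly. By Lemma 2.1, this produces a pure state in $\Omega$. By (F4), $\Omega$ contains a nonempty slice $\{\sigma:\sigma(a_0)>\gamma\}$ of the state space, with $a_0\in A$.

Let $A_0$ be the closed subalgebra generated by $1$, $a_0$, the $x_i$ and the $c_{ij}$. It is separable. The function
$$\Lambda(a)=\max\operatorname{sp}a=\max\{\sigma(a):\sigma\text{ a state of }A_0\}$$
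is convex and $1$-Lipschitz on $A_0$, and $\Lambda(a_0)>\gamma$. By (F3), it is Gâteaux differentiable at some $a\in A_0$ with $2\|a-a_0\|<\Lambda(a_0)-\gamma$.

Every state of $A_0$ taking the value $\Lambda(a)$ at $a$ is a subgradient of $\Lambda$ at $a$. So there is exactly one such state, say $\sigma$. Extend it to a state of $A$. Then $\sigma(a_0)\geq\Lambda(a_0)-2\|a-a_0\|>\gamma$, so $\sigma\in\Omega$.

The elements $a$ and $\psi(a)$ have the same spectrum. Choose a state $\omega$ of $B$ with $\omega(\psi(a))=\Lambda(a)$. Then $\mu=\omega\circ\psi$ is a quasi-state on $A_0$ with $\mu(a)=\Lambda(a)$.

For each $i$, the state $\sigma$ is strictly positive on $c_{i1},c_{i2},c_{i3}$, which have pairwise zero products. Hence the measure representing $\sigma$ on $C_i\cap A_0$ has at least three support points. Theorem B, applied in $A_0$, gives $\mu(x_i')=\sigma(x_i')$. Since $\mu$ and $\sigma$ are states on $JB(1,x_i)$, it follows that $|\mu(x_i)-\sigma(x_i)|\le2\varepsilon$. But
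$$\sum_i\mu(x_i)=\omega\Big(\sum_i\psi(x_i)\Big)=0 .$$
Thus $|\sigma(z)|\le6\varepsilon$, contradicting $\sigma\in\Omega$. ∎

**Proposition 5.3.** *If $K(A)=0$, every piecewise isomorphism $\psi:A\to B$ is a Jordan isomorphism.*

*Proof.* Let $J=\bigcap\{P_\rho:A_\rho\text{ large}\}$. For $x\in A$, consider the closed subalgebra generated by $1$, $x$ and $J$. Its image in $A_\rho$ is associative whenever $A_\rho$ is large or equal to $\mathbb R$. Its associators therefore lie in $K(A)=0$, so it belongs to $\mathcal C(A)$. Consequently $\psi$ is additive on $J$, and $\psi(y\circ x)=\psi(y)\circ\psi(x)$ for $y\in J$ and $x\in A$.

Suppose $\sum_{i=1}^3\psi(x_i)=0$, and put $z=\sum_ix_i$. By Proposition 5.2, $z\in J$. So $z\circ x_i\in J$, and
$$\psi(z^2)=\sum_i\psi(z\circ x_i)=\psi(z)\circ\sum_i\psi(x_i)=0 .$$
Hence $z=0$. Since $\psi^{-1}$ is real homogeneous, this shows that it is linear. It also preserves squares, so it is a Jordan isomorphism. ∎

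## 6. The condition is necessary

**Proposition 6.1.** *If $K=K(A)\ne0$, some order automorphism of $\mathcal C(A)$ is not implemented by a Jordan automorphism.*

*Proof.* For a pure state $\rho$, write $y_\rho$ for the image of $y$ in $A_\rho$. Then $\|y\|=\sup_\rho\|y_\rho\|$, so identities in $A$ can be checked in these quotients.

Let $\mathcal S$ be the nonempty set of pure states with $K\not\subset P_\rho$. For $\rho\in\mathcal S$, the algebra $A_\rho=\mathbb R1\oplus V_\rho$ is a spin factor, and by simplicity $K$ maps onto it. Write $\vec y_\rho$ for the $V_\rho$-component of $y_\rho$. Put
$$\mathcal V=\{v\in K:v_\rho\in V_\rho\text{ for all }\rho\in\mathcal S\},\qquad Z=\{y\in A:y_\rho\in\mathbb R1\text{ for all pure }\rho\}.$$
Then $\mathcal V$ is a closed subspace, $Z\in\mathcal C(A)$, $Z\circ\mathcal V\subset\mathcal V$, and $\mathcal V\circ\mathcal V\subset Z$. We regard elements of $Z$ as scalar functions of $\rho$, and write multiplication by them as juxtaposition.

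*Step 1: extracting the vector part.* For $u\in K$ and $y\in A$, put $D_uy=u^2\circ y-u\circ(u\circ y)$. Computing in the spin factor gives
$$(D_uy)_\rho=\|\vec u_\rho\|^2\,\vec y_\rho-\langle\vec u_\rho,\vec y_\rho\rangle\,\vec u_\rho\qquad(\rho\in\mathcal S).\tag{6.1}$$
In particular $D_uy\in\mathcal V$.

Fix $\rho_0\in\mathcal S$, orthonormal vectors $\xi,\zeta\in V_{\rho_0}$, and respective lifts $s,t\in K$. Put $u=D_ts$ and $w=D_ut$. Then $u,w\in\mathcal V$, $u_{\rho_0}=\xi$, $w_{\rho_0}=\zeta$, and $u_\rho\perp w_\rho$ for all $\rho\in\mathcal S$. Let $k=u^2w^2\in Z$. Define
$$Ly=w^2D_uy+(u\circ D_wy)\,u,\qquad\hat y=\max(k,\tfrac12)^{-1}Ly .$$
Both lie in $\mathcal V$. By (6.1), $(Ly)_\rho=k_\rho\vec y_\rho$ for $\rho\in\mathcal S$. Hence $\hat y_\rho=\vec y_\rho$ whenever $k_\rho\geq\frac12$.

*Step 2: a twist.* Put $\theta=(k-\frac12)_+\in Z$, and define $T:\mathcal V\to\mathcal V$ by $Tv=v+\theta(u\circ v)u$. Its inverse is given by the same formula, with $\theta$ replaced by $-\theta(1+\theta u^2)^{-1}$. These maps induce uniformly bounded operators $T_\rho$ and $T_\rho^{-1}$ on $V_\rho$, and $T_\rho$ is the identity when $k_\rho\le\frac12$.

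For $v\in\mathcal V$, put $|v|=(v^2)^{1/2}\in Z$ and
$$N(v)=\lim_{\varepsilon\downarrow0}\,|v|\,(|Tv|+\varepsilon)^{-1}\,Tv .$$
In $V_\rho$, the expression under the limit is within $\varepsilon\|T_\rho^{-1}\|$ of $\|v_\rho\|\,T_\rho v_\rho/\|T_\rho v_\rho\|$, which we read as $0$ when $v_\rho=0$. The estimate is uniform in $\rho$, so the limit exists in $\mathcal V$.

Define $\psi(y)=y-\hat y+N(\hat y)$. Then $\psi(y)_\rho=\psi_\rho(y_\rho)$, where $\psi_\rho$ is the identity for $\rho\notin\mathcal S$, and
$$\psi_\rho(\alpha1+v)=\alpha1+\|v\|\frac{T_\rho v}{\|T_\rho v\|}\qquad(\rho\in\mathcal S,\ v\in V_\rho).$$
The same construction with $T^{-1}$ gives the inverse of $\psi$.

By the formula in (6.1), the associative unital subalgebras of a spin factor are the spaces $\mathbb R1+\mathbb Rv$. On each of them, $\psi_\rho$ and $\psi_\rho^{-1}$ are unital homomorphisms. Thus $\psi$ is a piecewise automorphism of $A$. Let $\varphi$ be the order automorphism it implements.

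*Step 3: no Jordan automorphism implements $\varphi$.* The vectors $\xi\pm\zeta$ are orthogonal, whereas $T_{\rho_0}(\xi\pm\zeta)=\frac32\xi\pm\zeta$ are not. So $\psi_{\rho_0}$ is not a Jordan homomorphism, and neither is $\psi$. We have $A\not\cong\mathbb R^2$ because $K\neq0$. If $A$ is not a spin factor, uniqueness in Lemma 3.1 finishes the proof.

If $A$ is a spin factor, then $A=A_{\rho_0}$. A Jordan automorphism implementing $\varphi$ would restrict to an orthogonal map of $V_{\rho_0}$ sending each $v$ into $\mathbb RT_{\rho_0}v$. The vectors $\xi\pm\zeta$ rule this out. ∎

**Proof of Theorem A.** Proposition 5.3 gives (1)⇒(2), and Lemma 3.1 gives (2)⇒(3). The implication (3)⇒(4) is trivial, and Proposition 6.1 gives (4)⇒(1). A spin factor equals its own spin ideal, so the uniqueness statement follows from Lemma 3.1. ∎

## 7. Consequences

**JBW-algebras.** Let $A$ be a JBW-algebra without type I₂ summand. By the structure theory ([HS, Chapter 5], [AS, Chapter 3]), $A$ is a direct sum of algebras, each of which is associative or contains a unital copy of the real symmetric $n\times n$ matrices for some $n\geq3$. No quotient of such a summand is a spin factor. The pure states factoring through the summands separate points, so $K(A)=0$. Thus Theorem A contains [HT, Theorem 2.1], and $B$ need not be assumed to be a JBW-algebra.

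**C\*-algebras.** A C\*-algebra is *2-homogeneous* if all its irreducible representations are two-dimensional.

**Corollary 7.1.** *Let $\mathfrak A$ be a unital C\*-algebra.*

(a) *If $\mathfrak A$ has no nonzero 2-homogeneous closed ideal, then for every unital C\*-algebra $\mathfrak B$, every order isomorphism $\mathcal C(\mathfrak A)\to\mathcal C(\mathfrak B)$ is implemented by a Jordan \*-isomorphism. It is unique unless $\mathfrak A\cong\mathbb C^2$.*

(b) *If $\mathfrak A$ has such an ideal, some order automorphism of $\mathcal C(\mathfrak A)$ is not implemented by a Jordan \*-automorphism.*

(c) *If $\mathfrak A$ is prime, for example simple, and $\mathfrak B$ is any unital C\*-algebra, then $\mathcal C(\mathfrak A)\cong\mathcal C(\mathfrak B)$ if and only if $\mathfrak B\cong\mathfrak A$ or $\mathfrak B\cong\mathfrak A^{op}$.*

*Proof.* The closed Jordan ideals of $A=\mathfrak A_{sa}$ are the self-adjoint parts of the closed ideals of $\mathfrak A$. So $A_\rho=\pi_\rho(\mathfrak A)_{sa}$, where $\pi_\rho$ is the GNS representation. This is a spin factor exactly when $\pi_\rho$ is two-dimensional: in higher dimensions, Kadison's transitivity theorem gives an element with at least three spectral values. Hence $K(A)$ is the self-adjoint part of the largest 2-homogeneous closed ideal. Parts (a) and (b) now follow from Theorem A.

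In (c), the "if" direction is clear. For the converse, if (a) applies, use Herstein's theorem [He] that a Jordan isomorphism onto a prime complex algebra is an isomorphism or an anti-isomorphism.

Otherwise $\mathfrak A$ has a nonzero 2-homogeneous ideal. This ideal is prime with Hausdorff spectrum, so it is $M_2(\mathbb C)$. It is then a direct summand, and so $\mathfrak A=M_2(\mathbb C)$. By Lemmas 3.1 and 2.2(b), $\mathfrak B_{sa}$ is neither associative nor large. It is therefore a spin factor, and $\mathfrak B\cong M_2(\mathbb C)$. ∎

**Non-unital subalgebras.** The second theorem of Hamhalter and Turilova [HT, Theorem 3.1] also extends. For a JB-algebra $A$, unital or not, let $AS(A)$ be the poset of all closed associative subalgebras. Let $\tilde A=A\oplus\mathbb R1$ be obtained by adjoining a new unit. If $A$ is unital, then $K(\tilde A)=K(A)$.

**Corollary 7.2.** *Let $A,B$ be JB-algebras with $K(\tilde A)=0$. Let $\varphi:AS(A)\to AS(B)$ be an order isomorphism such that $C\circ D=0$ implies $\varphi(C)\circ\varphi(D)=0$. Then $\varphi$ is implemented by a unique Jordan isomorphism $A\to B$.*

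*Proof.* The map $C\mapsto C+\mathbb R1$ is an order isomorphism $AS(A)\to\mathcal C(\tilde A)$, with inverse $D\mapsto D\cap A$. By Theorem A there is a Jordan isomorphism $\Phi:\tilde A\to\tilde B$ with
$$\varphi(C)=\Phi(C+\mathbb R1)\cap B .$$
In particular $\dim A=\dim B$, and the case $\dim A\le1$ is trivial. Otherwise $\tilde A$ is large and $\Phi$ is unique. It remains to prove $\Phi(A)=B$.

Let $\chi$ and $\chi'$ be the characters of $\tilde A$ with kernels $A$ and $\Phi^{-1}(B)$. Suppose they differ. By Lemma 2.2(b), they differ on some $D\in\mathcal C(\tilde A)$ of dimension at least $3$. Choose $f,g\in D$ with
$$f\circ g=0,\qquad g\neq0,\qquad\chi(f)=\chi(g)=\chi'(g)=0,\qquad\chi'(f)=1 .$$
Then $JB(f)$ and $JB(g)$ belong to $AS(A)$ and have zero product. Their images under $\varphi$ contain $\Phi(f-1)$ and $\Phi(g)$, whose product is $-\Phi(g)\ne0$. This contradicts the hypothesis. ∎

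**Remark.** Theorem A settles when all order isomorphisms are implemented. If $K(A)\neq0$, even the isomorphism class of $A$ can be lost: for every finite-dimensional spin factor, $\mathcal C(A)$ consists of a least element and continuum many atoms. We do not decide whether such a loss can occur among C\*-algebras with a nonzero 2-homogeneous ideal.
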